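# The Jordan form of the degree two class in the mod 2 cohomology of the moduli space of rank two bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_g$ be the moduli space of stable rank two bundles with fixed odd determinant on a curve of genus $g$. Scaduto and Stoffregen proved that the generator $\alpha$ of $H^2(N_g;\mathbb Z)$ has nilpotency degree $g$ modulo 2. We determine the whole graded Jordan form of $\alpha$ modulo 2, the ring $H^*(N_g;\mathbb F_2)$, and the exact divisibility of $\alpha^g$. We deduce the Scaduto–Stoffregen conjecture on the mod 2 Betti numbers of the framed moduli space. We also prove Scaduto's conjectured congruence for Muñoz's relation in instanton homology.

## 1. Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$. Write $N=N_g$ and $H=H^*(N;\mathbb F_2)$. Let $\alpha,\beta,\psi_1,\dots,\psi_{2g}$ be Newstead's classes, of degrees $2,4,3,\dots,3$.

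### Previous results

The rational cohomology ring of $N$ is known by work of Kirwan, Baranovsky, King–Newstead, Siebert–Tian and Zagier; see [K, KN, Z]. At the prime 2, the best results I know are the following.

* Scaduto and Stoffregen [SS1] proved that $\alpha^g=0$ and $\alpha^{g-1}\ne0$ in $H$. Equivalently, the largest Jordan block of $\alpha$ on $H$ has size $g$. They showed that $2^{n-g+1}$ divides $\alpha^n$ for $n\ge g-1$. They also tabulated the ring $H$ for $g\le8$ and asked for a general presentation.
* In [SS2] they conjectured recursions for the mod 2 Betti numbers of the framed moduli space
$$N_g^\#=\{(A_i,B_i)\in SU(2)^{2g}:\textstyle\prod[A_i,B_i]=-1\}.$$
They proved the corresponding inequalities and some of the equalities, and checked the conjecture for $g\le6$. Newstead [N] had treated every other characteristic.
* Scaduto [S1, §6; S2] conjectured a congruence that gives analogous vanishing results in the instanton homology of $S^1\times\Sigma$. He verified these for $g\le128$.

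### New results

Let
$$L_{a,b}=H^*(\mathbb{CP}^a\times\mathbb{CP}^b;\mathbb F_2)=\mathbb F_2[Z,X]/(Z^{a+1},X^{b+1}),$$
with $\alpha$ acting as $X+Z$. The symbol $[e]$ raises degrees by $e$.

**Theorem 1.** *As graded $\mathbb F_2[\alpha]$-modules,*
$$H^*(N_g;\mathbb F_2)\;\cong\bigoplus_{\substack{k,a,b\ge0\\k+a+b=g-1}}L_{a,b}[3k+4a]^{\oplus\left(\binom{2g}{k}-\binom{2g}{k-2}\right)}.$$

The Jordan type of $L_{a,b}$ is that of a tensor product of two unipotent Jordan blocks, which is classical [R]. Theorem 1 determines the rank of every power of $\alpha$ in every degree.

It contains the nilpotency theorem of [SS1] for $N_g$. Indeed, in $L_{a,b}$ we have $(X+Z)^{a+b+1}=0$ and $(X+Z)^{a+b}=\binom{a+b}{a}Z^aX^b$. So $\alpha^g=0$, and multiplication by $\alpha^{g-1}$ has rank exactly $2^s$, where $s$ is the number of ones in the binary expansion of $g-1$.

To describe the ring, let $\mathcal F$ be the ring of functions $\mathbb Z_{\ge0}\to\mathbb F_2$, and define $e_n\in\mathcal F$ by $e_n(d)=\binom{d+n}{2n}$. Take a variable $x$ of degree 2 and exterior variables $\theta_1,\dots,\theta_{2g}$ of degree 1. Put $\tau_i=\theta_i\theta_{i+g}$, and let $\Theta_k$ be the $k$-th elementary symmetric polynomial in $\tau_1,\dots,\tau_g$. In $\mathcal F[x]\otimes\Lambda(\theta)$ set
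$$\alpha=x,\qquad \psi_j=x\theta_j,\qquad y_n=\sum_{k=0}^n e_{n-k}\,x^{2n-k}\,\Theta_k, \tag{1}$$
with $y_n=0$ for $n<0$. Put $\gamma_i=\psi_i\psi_{i+g}$. A set used as a subscript denotes a product, as in $\psi_I=\prod_{j\in I}\psi_j$.

Call $B\subset\{1,\dots,2g\}$ *unpaired* if it contains no pair $\{i,i+g\}$. Then $B^\circ=\{i\le g: i\notin B,\ i+g\notin B\}$ has $g-|B|$ elements. For $C\subset B^\circ$ define
$$\rho(B,C,q)=\psi_B\sum_{S\subset C}\alpha^{|C|-|S|}\,\gamma_S\,y_{q-|S|}.$$

**Theorem 2.**

1. *The elements $\alpha^iy_n\psi_I$, with $i,n\ge0$, form an $\mathbb F_2$-basis of a subring $A\subset\mathcal F[x]\otimes\Lambda(\theta)$.*
2. *The elements $\rho(B,C,q)$ with $q+|B|+|C|\ge g$ form an $\mathbb F_2[\alpha]$-basis of an ideal $\mathcal I\subset A$. There is an isomorphism of graded rings $A/\mathcal I\cong H$ respecting $\alpha$ and the $\psi_j$.*
3. *The elements $y_n\psi_I$ with $n\ge0$ and $n+|I|<g$ form a basis of $H/\alpha H$.*

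**Theorem 3.** *The conjecture of [SS2] holds for all $g$. The mod 2 Poincaré polynomial of $N_g^\#$ is*
$$P_g(t)=\sum_{j=0}^{g-1}\binom{2g}{j}\left(t^{3j}+t^{2g-1+j}\right)\frac{1-t^{4(g-j)}}{1-t^2}.$$

**Theorem 4.** *The largest integer dividing $\alpha^g$ in $H^{2g}(N_g;\mathbb Z)$ is*
$$\mu_g=\begin{cases}4&g\not\equiv1\pmod4,\\ 8&g\equiv5\pmod8,\\ 16&g\equiv1\pmod 8.\end{cases}$$
*In particular, $\alpha$ has nilpotency degree $g$ modulo 4 as well.*

Muñoz's polynomials [M] are defined by $\zeta_0=1$ and
$$\zeta_{r+1}=\alpha\zeta_r+r^2\left(\beta+(-1)^r8\right)\zeta_{r-1}+2r(r-1)\gamma\zeta_{r-2}.$$

**Theorem 5.** *The polynomial $(2g-3)!!\,\zeta_g(\alpha,\alpha^2+8\varepsilon,\gamma)/g!$ lies in $\mathbb Z[\alpha,\varepsilon,\gamma]$. It is congruent to $\pm\alpha^g$ modulo the ideal $(4,2\gamma)$.*

This proves Scaduto's conjecture, which asserts the integrality and, with $\gamma=0$ as in [S2], the congruence modulo 4.

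The paper [SS1] also treats the moduli space without fixed determinant. I do not refine that statement here.

Testing Mumford's relations on split bundles is an idea from Kirwan [K], and the Chern class calculation below is close to Zagier's [Z]. The new point is that split bundles detect the 2-local integral lattice exactly. Modulo 2, the relations then become inclusion matrices of subsets.

## 2. Mumford classes on split bundles

Fix a symplectic basis $f_j$ of $H^1(\Sigma;\mathbb Z)$, with $f_if_{i+g}=\omega$ the orientation class. Let $\pi$ denote projection along $\Sigma$. As in [SS1, §2], take a universal bundle $V$ on $N\times\Sigma$ with
$$c_1(V)=\alpha+(4g-3)\omega,\qquad c_1(V)^2-4c_2(V)=\beta-2\alpha\omega-4\sum_j\psi_jf_j .$$
We use two known facts [AB, §9; SS1, §2.3].

**(F1)** $H^*(N;\mathbb Z)$ is torsion-free, with Poincaré polynomial
$$\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)}.$$

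**(F2)** The ring $H^*(N;\mathbb Z)$ is generated by $\alpha$, $(\alpha^2-\beta)/4$, the $\psi_j$, and the Chern classes of $\pi_*V$.

Let $\mathbb A=\mathbb Q[\alpha,\beta]\otimes\Lambda(\psi)$ be the free graded commutative algebra, and let $\kappa:\mathbb A\to H^*(N;\mathbb Q)$ be the natural map.

Let $J$ be the Jacobian and $\mathcal P$ the normalized Poincaré bundle on $J\times\Sigma$. Then $c_1(\mathcal P)=\lambda=\sum\eta_jf_j$, where the $\eta_j$ are a basis of $H^1(J;\mathbb Z)$. For $n\ge1$ define, in the completion of $\mathbb A\otimes\Lambda(\eta)$,
$$\mathrm{ch}^{(n)}=\int_\Sigma 2\,e^{\alpha/2+(n-1/2)\omega+\lambda}\cosh\Big(\tfrac12\sqrt{\beta-2\alpha\omega-4\textstyle\sum\psi_jf_j}\Big).$$
Here $\int_\Sigma$ takes the coefficient of $\omega$. The degree zero term is $2n-1$. Define the corresponding formal Chern classes by
$$\sum_i c_i^{(n)}t^i=\exp\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\mathrm{ch}^{(n)}_kt^k .$$

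By Grothendieck–Riemann–Roch, $\kappa(c_i^{(n)})$ is the $i$-th Chern class of $R\pi_*\big(V\otimes\mathcal P((n-g)p)\big)$ on $N\times J$, where $p\in\Sigma$. In particular it is integral. Put
$$Y_n=c^{(n)}_{2n},\qquad y_n=Y_n|_{\eta=0}\in\mathbb A,\qquad Y_0=y_0=1.$$
These $y_n$ will reduce to the elements in (1).

If $n\ge g$, the bundles on the fibres of $\pi$ are stable of slope greater than $2g-2$, so their $H^1$ vanishes. The direct image is then a vector bundle of rank $2n-1$. This gives Mumford's relations
$$\kappa(Y_n)=0\qquad(n\ge g). \tag{2}$$

For each integer $d\ge0$ define a graded ring homomorphism $\mathrm{ev}_d:\mathbb A\to\mathbb Q[x]\otimes\Lambda(\theta)$ by
$$\alpha\mapsto(2d+1)x+4\Theta_1,\qquad\beta\mapsto x^2,\qquad\psi_j\mapsto x\theta_j .$$
Extend it by fixing the $\eta_j$. Put $P_i^\pm=(\eta_i\pm\theta_i)(\eta_{i+g}\pm\theta_{i+g})$.

**Lemma 6.** *Every $\mathrm{ev}_d(c_i^{(n)})$ has integer coefficients, and*
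$$\mathrm{ev}_d(Y_n)=[t^{2n}]\;(1+xt)^{n+d}\prod_{i=1}^g\big(1+tP_i^-\big)\Big(1+\frac{tP_i^+}{1+xt}\Big). \tag{3}$$
*Moreover, every class in $H^*(N;\mathbb Z)$ equals $\kappa(F)$ for some $F\in\mathbb A$ such that all $\mathrm{ev}_d(F)$ have integer coefficients.*

*Proof.* Let $\xi=\sum\theta_jf_j$. Then $\xi^2=-2\Theta_1\omega$ and $(\lambda\pm\xi)^2=-2\omega\sum_iP_i^\pm$. The first identity gives
$$\mathrm{ev}_d\Big(\beta-2\alpha\omega-4\sum\psi_jf_j\Big)=\big(x-2\xi-(2d+1)\omega\big)^2 .$$
Put $u=(d+1)x+2\Theta_1$ and $v=dx+2\Theta_1$. Then
$$\begin{aligned}\mathrm{ev}_d(\mathrm{ch}^{(n)})&=\int_\Sigma\big(e^{u+\lambda-\xi+(n-1-d)\omega}+e^{v+\lambda+\xi+(n+d)\omega}\big)\\&=e^u\Big(n-1-d-\sum P_i^-\Big)+e^v\Big(n+d-\sum P_i^+\Big).\end{aligned}$$
Since $(P_i^\pm)^2=0$, the corresponding Chern series is
$$(1+ut)^{n-1-d}(1+vt)^{n+d}\prod_i\Big(1-\frac{tP_i^-}{1+ut}\Big)\Big(1-\frac{tP_i^+}{1+vt}\Big).$$
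It has integer coefficients.

Multiplying a Chern character of rank $r$ by $e^z$ replaces $\sum c_it^i$ by $\sum c_it^i(1+zt)^{r-i}$. This does not change $c_{r+1}$. So in computing $\mathrm{ev}_d(Y_n)$ we may replace $(u,v)$ by $(0,-x)$. Replacing $t$ by $-t$ then gives (3).

The last assertion follows from (F2). Indeed, $c_i(\pi_*V)=\kappa(c_i^{(g)}|_{\eta=0})$ and $\mathrm{ev}_d((\alpha^2-\beta)/4)=uv$. ∎

## 3. The mod 2 ring: proof of Theorem 2

Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. Define the graded subring
$$\mathcal A=\{F\in\mathbb A:\ \mathrm{ev}_d(F)\in\mathbb Z_{(2)}[x]\otimes\Lambda(\theta)\text{ for all }d\ge0\}.$$
Reducing all the $\mathrm{ev}_d$ modulo 2 gives a ring homomorphism $\mathrm{ev}:\mathcal A\to\mathcal F[x]\otimes\Lambda(\theta)$. By Lemma 6, the coefficient of every $\eta$-monomial in $Y_n$ lies in $\mathcal A$.

Modulo 2 we have $P_i^+=P_i^-=:P_i$ and
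$$t+\frac t{1+xt}=w:=\frac{xt^2}{1+xt}.$$
For a polynomial $G$ in $w$, put $\ell_n(G)=[t^{2n}](1+xt)^{n+d}G$, regarded as a function of $d$. Then $\ell_n=0$ for $n<0$, and
$$\ell_n(w^kG)=x^k\ell_{n-k}(G),\qquad \ell_n(1)=x^{2n}e_n\quad(n\ge0). \tag{4}$$
Since $P_i^2=0$, formula (3) becomes
$$\mathrm{ev}(Y_n)=\ell_n\Big(\prod_i(1+wP_i)\Big),\qquad \mathrm{ev}(y_n)=\ell_n\Big(\prod_i(1+w\tau_i)\Big). \tag{5}$$
Thus $\mathrm{ev}$ sends $\alpha,\psi_j,y_n$ to the elements in (1).

**The lattice.** The functions $e_n$ are linearly independent, because $e_n(d)=0$ for $d<n$ and $e_n(n)=1$. The term of lowest $\theta$-degree in $\mathrm{ev}(\alpha^iy_n\psi_I)$ is $x^{i+2n+|I|}e_n\theta_I$. Hence the elements $\mathrm{ev}(\alpha^iy_n\psi_I)$ are linearly independent over $\mathbb F_2$.

It follows that the $\alpha^iy_n\psi_I$ are linearly independent over $\mathbb Q$. They have the same degrees as the monomials $\alpha^i\beta^n\psi_I$, so they form a basis of $\mathbb A$.

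They also form a $\mathbb Z_{(2)}$-basis of $\mathcal A$. Suppose some $F\in\mathcal A$ had a coordinate outside $\mathbb Z_{(2)}$. Take the least $r\ge1$ for which $2^rF$ has all coordinates in $\mathbb Z_{(2)}$. Then $\mathrm{ev}(2^rF)=0$ would contradict the independence modulo 2.

So $\mathrm{ev}$ identifies $\mathcal A/2\mathcal A$ with a subring $A$ having the stated basis. This proves part 1.

The basis elements map under $\kappa$ to integral classes. Together with Lemma 6, this gives $\kappa(\mathcal A)=H^*(N;\mathbb Z_{(2)})$. By (F1) we obtain a surjective ring homomorphism $A\to H$.

**The relations.** Modulo 2,
$$1+wP_i=(1+w\tau_i)+\eta_i\,w\theta_{i+g}+\eta_{i+g}\,w\theta_i+\eta_i\eta_{i+g}\,w .$$
Expand the product over $i$. The $\eta$-monomials correspond bijectively to the pairs $(B,C)$ with $B$ unpaired and $C\subset B^\circ$. Here $B$ records the $\theta_j$ taken from the two middle terms, and $C$ records the indices where the last term is taken. With $D=B^\circ\setminus C$, the coefficient of the monomial is
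$$\begin{aligned}G_{B,C}&=w^{|B|+|C|}\,\theta_B\prod_{i\in D}(1+w\tau_i)\\&=w^{|B|+|C|}\,\theta_B\prod_{i\in C}(1+w\tau_i)\prod_{i=1}^g(1+w\tau_i).\end{aligned}$$
The second equality uses $(1+w\tau_i)^2=1$, and $\theta_B\tau_i=0$ for $i\notin B^\circ$.

By (4) and (5), the second expression gives
$$\ell_n(G_{B,C})=\rho(B,C,\,n-|B|-|C|).$$
By (2), these elements map to zero in $H$ when $n\ge g$. Let $\mathcal I$ be their $\mathbb F_2[\alpha]$-span.

By the first expression, for $n\ge g$ the term of highest $\theta$-degree in $\ell_n(G_{B,C})$ is
$$x^{2n-g}\,e_{n-g}\,\theta_B\tau_D .$$
As $(B,C)$ varies, $\theta_B\tau_D$ runs exactly once through the monomials of $\Lambda(\theta)$. So the relations are linearly independent over $\mathbb F_2[\alpha]$, and $\mathcal I$ has Hilbert series
$$\frac{t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)}.$$
By part 1 and (F1), the spaces $A/\mathcal I$ and $H$ have the same Hilbert series. Therefore $\mathcal I$ is the kernel of $A\to H$. This proves part 2.

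Modulo $\alpha A$ we have $\rho(B,C,q)=\psi_B\gamma_C\,y_{q-|C|}$. Write $\psi_B\gamma_C=\psi_I$ and $n=q-|C|$. The condition $q+|B|+|C|\ge g$ becomes $n+|I|\ge g$. This proves part 3. ∎

## 4. The Jordan form: proof of Theorem 1

Put $R=\mathbb F_2[\alpha]$.

### 4.1 Reduction to inclusion matrices

Each basis element $y_j\psi_I$ of $A$ over $R$ is uniquely of the form $\psi_B\gamma_Sy_{q-|S|}$, with $B$ unpaired, $S\subset B^\circ$ and $|S|\le q$. Each relation in Theorem 2 involves a single $B$ and a single $q$. Hence
$$H\cong\bigoplus_{B}\bigoplus_{q\ge0}M_{g-|B|,\,q}\,[3|B|]. \tag{6}$$
Here $M_{n,q}$ is the $R$-module with generators $\gamma_Sy_{q-|S|}$, for $S\subset\{1,\dots,n\}$ with $|S|\le q$, and relations
$$\sum_{S\subset C}\alpha^{|C|-|S|}\gamma_Sy_{q-|S|}=0\qquad\big(C\subset\{1,\dots,n\},\ |C|\ge n-q\big).$$

Let $U_n=\mathbb F_2[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, and call polynomial degree in the $z_i$ *weight*. Let $\sigma_j\in U_n$ be the $j$-th elementary symmetric polynomial, so that $\sigma_i\sigma_j=\binom{i+j}i\sigma_{i+j}$. Let $\bar U$ be the vector space quotient of $U_n$ by its components of weight less than $n-q$.

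Identify $\gamma_Sy_{q-|S|}$ with $z_{S^c}\in\bar U$, where $S^c$ is the complement of $S$. An element of weight $h$ then has cohomological degree $4q+2(n-h)$. The relation indexed by $C$ becomes $\varphi\,z_{C^c}$, where $\varphi=\sum_j\alpha^j\sigma_j$. Thus
$$M_{n,q}=\bar U[\alpha]\big/\big\langle \varphi v:\ v\in U_n\text{ of weight}\le q\big\rangle_R. \tag{7}$$
In (7), products are formed in $U_n[\alpha]$ and then projected.

### 4.2 A basis of strings

The next lemma is a form of the standard Weyl filtration on tensor powers of the natural $SL_2$-module.

**Lemma 7.** *There are homogeneous $v_1,v_2,\ldots\in U_n$, of weights $s_l\le n/2$, with the following properties.*

* *The "strings" $\{\sigma_jv_l:0\le j\le n-2s_l\}$ together form a basis of $U_n$.*
* *For $j>n-2s_l$, the element $\sigma_jv_l$ lies in the span of the earlier strings.*
* *For $s\le n/2$, exactly $\binom ns-\binom n{s-1}$ of the $v_l$ have weight $s$.*

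*Proof.* Let $\Gamma$ be the divided power algebra with basis $\sigma_0,\sigma_1,\dots$, and let $\Gamma_m=\Gamma/(\sigma_j:j>m)$. The first two assertions say that $U_n$ has a filtration by graded $\Gamma$-submodules whose quotients are of the form $\Gamma_{n-2s}$, generated in weight $s$. This is clear for $n=0$.

We have $U_{n+1}=U_n[z]/(z^2)$, with $\sigma_j$ acting as $\sigma_j+z\sigma_{j-1}$. By induction it suffices to filter $\Gamma_m[z]/(z^2)$. The submodule generated by 1 has basis $\sigma_j+z\sigma_{j-1}$ for $0\le j\le m+1$, and is isomorphic to $\Gamma_{m+1}$. The quotient has basis $z\sigma_j$ for $0\le j\le m-1$. It is $\Gamma_{m-1}$ generated by $z$, or zero if $m=0$. This completes the induction.

The last assertion follows by comparing dimensions in weights $s$ and $s-1$. ∎

### 4.3 Splitting the presentation

Use this basis for both the generators and the relations in (7). Fix a string whose initial vector $v$ has weight $s$, and put $m=n-2s$ and $a=q-s$. The string contributes the basis vectors
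$$\sigma_jv\in\bar U\qquad(\max(0,m-a)\le j\le m)$$
and the relations
$$r_i=\varphi\,\sigma_iv=\sum_{j\ge\max(i,\,m-a)}\binom ji\alpha^{j-i}\sigma_jv\qquad(0\le i\le\min(a,m)).$$
The terms with $j>m$ belong to earlier strings. We absorb them by replacing each basis vector $\sigma_jv$ with a vector $\tilde v_j$ of the same cohomological degree.

*Case $a<0$.* The string contributes no generators and no relations.

*Case $a\ge m$.* Put $\tilde v_j=r_j$ for $0\le j\le m$. The relations kill exactly these vectors.

*Case $0\le a<m$.* Consider $Q=R[X]/(Z^{a+1})$, where $Z=X-\alpha$. Both $\{X^i\}_{i\le a}$ and $\{Z^i\}_{i\le a}$ are $R$-bases of $Q$. So the ideal $X^{m-a}Q$ is spanned over $R$ by $X^{m-a},\dots,X^m$. For $h>m$ we can therefore write, in $Q$,
$$X^h=\sum_{j=m-a}^mp_{hj}X^j,\qquad p_{hj}\in\mathbb F_2\,\alpha^{h-j}.$$
Comparing coefficients of $Z^i$ gives
$$\binom hi\alpha^{h-i}=\sum_{j=m-a}^mp_{hj}\binom ji\alpha^{j-i}\qquad(0\le i\le a),$$
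where terms with $j<i$ are zero. Put $\tilde v_j=\sigma_jv+\sum_{h>m}p_{hj}\,\sigma_hv$, which is a finite sum. Then
$$r_i=\sum_{j=m-a}^m\binom ji\alpha^{j-i}\,\tilde v_j\qquad(0\le i\le a). \tag{8}$$

In every case, modulo earlier strings, the passage from the $\sigma_jv$ to the $\tilde v_j$ is unitriangular. Hence the $\tilde v_j$ from all strings form an $R$-basis of $\bar U[\alpha]$. It follows that $M_{n,q}$ is the direct sum, over the strings with $0\le a<m$, of the modules $K$ presented by (8).

### 4.4 Identifying the summands

Put $b=m-1-a$. The transpose of the square matrix in (8) presents $Q/X^{m-a}Q=L_{a,b}$, with generators $Z^i$ and relations $X^j$. This module is finite-dimensional, so the presentation is a free resolution.

The degrees of $\tilde v_j$ and $r_i$ are $c-2j$ and $c-2i$, where $c=4q+2(n-s)$. Therefore, up to shifts of degree,
$$K\cong\operatorname{Ext}^1_R(L_{a,b},R)\cong\operatorname{Hom}_{\mathbb F_2}(L_{a,b},\mathbb F_2)\cong L_{a,b}.$$
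The last isomorphism is Poincaré duality.

The generator of $K$ of lowest degree is $\tilde v_m$, in degree $c-2m=4a+6s$. Every relation has larger degree, because $i\le a<m$. Hence $K\cong L_{a,b}[4a+6s]$.

Now insert this in (6), with $n=g-|B|$ and $k=|B|+2s$. The total shift is $3k+4a$, and $a+b=g-1-k$. The multiplicity of this summand is
$$\sum_{\substack{B,\,s\\|B|+2s=k}}\left(\binom{g-|B|}{s}-\binom{g-|B|}{s-1}\right)=\binom{2g}k-\binom{2g}{k-2}.$$
The equality holds because every subset of $\{1,\dots,2g\}$ is uniquely the disjoint union of an unpaired set and some pairs $\{i,i+g\}$. ∎

## 5. The framed moduli space: proof of Theorem 3

Write $h_r^g=\dim H^r(N_g^\#;\mathbb F_2)$ and $m_r=[t^r](1+t^3)^{2g}$. The conjecture of [SS2] states that
$$h_r^{g+1}=\begin{cases}h^g_{r-2}+2h^g_{r-3}+h^g_{r-4}+m_r-m_{r-4}&r\le3g-1,\\ 4h^g_{3g}+m_{3g}-m_{3g-3}&3g\le r\le3g+3,\\ h^g_{r-2}+2h^g_{r-3}+h^g_{r-4}+m_{r-3}-m_{r+1}&r\ge3g+4.\end{cases} \tag{9}$$

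Let $C_g(t)$ and $K_g(t)$ be the Hilbert series of the cokernel and kernel of $\alpha$ on $H$. By [SS2, Proposition 1], the spectral sequence of the $SO(3)$-bundle $N_g^\#\to N_g$ gives
$$\sum_rh^g_rt^r=(1+t^2)\big(C_g(t)+tK_g(t)\big).$$
Poincaré duality gives $K_g(t)=t^{6g-6}C_g(1/t)$. Part 3 of Theorem 2 gives
$$C_g(t)=\sum_{j<g}\binom{2g}j\frac{t^{3j}-t^{4g-j}}{1-t^4}.$$
Substitution yields the stated polynomial $P_g$. The formula also holds for $N_1^\#=SO(3)$.

It remains to deduce (9). Pascal's rule, applied twice, and the identity $(1+t^3)^2-t^2(1+t)^2=(1-t^2)(1-t^4)$ give
$$C_{g+1}=t^2(1+t)^2C_g+(1-t^2)\sum_{j<g}\binom{2g}jt^{3j}+\binom{2g}gt^{3g}.$$
Consequently
$$\begin{aligned}P_{g+1}={}&t^2(1+t)^2P_g+(1-t^4)\sum_{j<g}\binom{2g}jt^{3j}\\&+(1+t+t^2+t^3)\binom{2g}gt^{3g}+(t^3-t^{-1})\sum_{j>g}\binom{2g}jt^{3j}.\end{aligned} \tag{10}$$
Comparing coefficients proves the first and third lines of (9).

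The $j$-th summand of $P_g$ contributes $\binom{2g}j$ in each of the degrees
$$3j,\ 3j+2,\ \dots,\ 4g-j-2\qquad\text{and}\qquad 2g-1+j,\ 2g+1+j,\ \dots,\ 6g-3-3j.$$
These two progressions have opposite parity. Together they contain each of $3g-3,\dots,3g$ exactly once. So in every genus the four middle Betti numbers are equal. The coefficient of $t^{3g+1}$ in (10) now gives the second line of (9). ∎

For example, $P_4$ has coefficients beginning $1,0,1,8,1,8,29,9,37,93,93$, in agreement with the table in [SS2].

## 6. The divisibility of $\alpha^g$: proof of Theorem 4

Let $W\in\mathbb A$ be the coefficient of $\prod_i\eta_i\eta_{i+g}$ in $Y_g$. It has degree $2g$, and $\kappa(W)=0$ by (2).

We have $P_i^+P_i^-=4\eta_i\eta_{i+g}\tau_i$. So the coefficient of $\eta_i\eta_{i+g}$ in the $i$-th factor of (3) is $t(2+xt+4t\tau_i)/(1+xt)$. Therefore
$$\mathrm{ev}_d(W)=[t^g]\,(1+xt)^d\prod_i(2+xt+4t\tau_i)=\sum_{k=0}^g4^k\Delta(g-k,d)\,\Theta_kx^{g-k},$$
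where $\Delta(r,d)=\sum_j2^j\binom rj\binom dj$. Since $\Theta_1^k=k!\,\Theta_k$, we get $\mathrm{ev}_d(\alpha^g-W)=\sum_k\nu_k(d)\,\Theta_kx^{g-k}$, with
$$\nu_k(d)=4^k\Big(\frac{g!}{(g-k)!}(2d+1)^{g-k}-\Delta(g-k,d)\Big).$$
Note that $\mu_g=4$ for $g$ even, and $\mu_g=\gcd(16,4h)$ for $g=2h+1$.

**The integer $\mu_g$ divides $\alpha^g$.** It suffices to show that $\mu_g$ divides every $\nu_k(d)$. For then $(\alpha^g-W)/\mu_g\in\mathcal A$, so $\alpha^g/\mu_g\in H^*(N;\mathbb Z_{(2)})$ by §3. As $\mu_g$ is a power of 2, this class is integral.

For $k\ge2$ we have $16\mid\nu_k(d)$. Suppose $g$ is even. Clearly $4\mid\nu_1(d)$. Also $4\mid\nu_0(d)$, because $(2d+1)^g$ and $\Delta(g,d)$ are both congruent to $1+2gd$ modulo 4.

Suppose $g=2h+1$. Both $(2d+1)^{2h}$ and $\Delta(2h,d)$ are congruent to 1 modulo 4. So $\nu_1(d)\equiv8h\pmod{16}$, and $\mu_g\mid\nu_1(d)$. Since $(2d+1)^2\equiv1\pmod 8$, we have $(2d+1)^g\equiv2d+1\pmod{\mu_g}$. Finally,
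$$\Delta(g,d)\equiv1+2gd+4\binom g2\binom d2+8\binom g3\binom d3\equiv1+2d\pmod{\mu_g},$$
because $2g=2+4h$, $\binom g2=gh$ and $3\binom g3=gh(g-2)$. Hence $\mu_g\mid\nu_0(d)$.

**No larger integer divides $\alpha^g$.** Suppose $\mu$ divides $\alpha^g$. By Lemma 6, $\kappa(\alpha^g-\mu F)=0$ for some $F$ of degree $2g$ whose evaluations all have integer coefficients.

The map $\kappa$ is surjective, so by (F1) its kernel in degree $2g$ is one-dimensional. The coefficient of $x^g$ in $\mathrm{ev}_0(W)$ is 1, so $W$ spans this kernel. Thus $\alpha^g-\mu F=cW$ for some $c\in\mathbb Q$. Comparing coefficients of $x^g$ under $\mathrm{ev}_0$ shows that $c\in1+\mu\mathbb Z$.

Hence $\mu$ divides every $\nu_k(d)$. In particular it divides
$$\nu_1(0)=4(g-1),\qquad\nu_2(0)=16\big(g(g-1)-1\big),\qquad\nu_0(1)=3^g-2g-1 .$$
So $\mu$ divides $4g\,\nu_1(0)-\nu_2(0)=16$. If $g$ is even, the value of $\nu_1(0)$ gives $\mu\mid4$. If $g=2h+1$, then $3^g\equiv3+8h\pmod{16}$. So $\nu_0(1)\equiv4h\pmod{16}$, and $\mu\mid\gcd(16,4h)$. ∎

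## 7. The instanton relation: proof of Theorem 5

In this section $\alpha,\varepsilon,\gamma$ are indeterminates and $\beta=\alpha^2+8\varepsilon$. Let $S=\mathbb Z_{(2)}[\alpha,\varepsilon,\gamma]$ and $\mathfrak a=(4,2\gamma)\subset S$. Put $z_r=\zeta_r/r!$, with $z_r=0$ for $r<0$. The recursion becomes
$$(r+1)z_{r+1}=\alpha z_r+r\big(\beta+(-1)^r8\big)z_{r-1}+2\gamma z_{r-2}.$$

Let $E$ and $O$ be the even and odd parts of $\sum z_rt^r$, and put $u_\pm=\sqrt{1-(\beta\pm8)t^2}$. Summing over even and odd $r$ separately gives
$$u_+(u_+O)'=(\alpha+2\gamma t^2)E,\qquad u_-(u_-E)'=(\alpha+2\gamma t^2)O .$$
The unique solution with $E(0)=1$ and $O(0)=0$ is
$$E=\frac{\cosh G}{u_-},\qquad O=\frac{\sinh G}{u_+},\qquad G=\int_0^t\frac{\alpha+2\gamma t^2}{u_+u_-}\,dt .$$

Put $u=\sqrt{1-\alpha^2t^2}$, so that $u^{-2}\in S[[t^2]]$. Since $\binom{2k}k$ is even for $k\ge1$,
$$\frac u{u_\pm}=\sum_{k\ge0}2^k\binom{2k}k\Big(\frac{(\varepsilon\pm1)t^2}{u^2}\Big)^k\in1+4S[[t^2]].$$
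Thus $G'\in\alpha/u^2+\mathfrak a[[t^2]]$. Integrating an even series introduces only odd denominators. So $G=\operatorname{artanh}(\alpha t)+T$ with $T\in t\,\mathfrak a[[t^2]]$.

For $j\ge1$ we have $2^{j-1}/j!\in\mathbb Z_{(2)}$ and $T/2\in S[[t]]$. Hence
$$\frac{T^j}{j!}=T\cdot\Big(\frac T2\Big)^{j-1}\cdot\frac{2^{j-1}}{j!}\in\mathfrak a[[t]].$$
The following series therefore lie in $S[[t]]$ and satisfy, modulo $\mathfrak a$,
$$u\cosh G=\cosh T+\alpha t\sinh T\equiv1,\qquad u\sinh G=\alpha t\cosh T+\sinh T\equiv\alpha t .$$
It follows that $E+O\in S[[t]]$ and
$$E+O\equiv\frac{1+\alpha t}{u^2}=\frac1{1-\alpha t}\pmod{\mathfrak a}.$$
So $z_g\in S$ and $z_g\equiv\alpha^g\pmod{\mathfrak a}$.

Finally, $(2g-3)!!/g!$ equals $2^{1-g}$ times the Catalan number $\frac{(2g-2)!}{g!\,(g-1)!}$, and $\zeta_g$ has integer coefficients. So the denominators in $(2g-3)!!\,z_g$ are powers of 2. This polynomial also lies in $S$, so it has integer coefficients. The congruence follows because $(2g-3)!!\equiv\pm1\pmod4$. ∎

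The generator $2\gamma$ of the ideal is needed: for $g=3$ the polynomial is $3\alpha^3+20\alpha\varepsilon+12\alpha+2\gamma$.

**Consequence for instanton homology.** Let $\mathbb V_g$ be the integral instanton cohomology ring of $S^1\times\Sigma$ considered in [S1], with its classes $\alpha,\beta,\gamma$. It is torsion-free and satisfies $\beta\equiv\alpha^2\pmod 8$ [S1, Proposition 6.2 and Lemma 6.3]. Also $\zeta_g=0$ in $\mathbb V_g\otimes\mathbb Q$ [M].

Theorem 5 therefore shows that $\alpha^g$ and $\beta^{\lceil g/2\rceil}$ lie in the ideal $(4,2\gamma)$ of $\mathbb V_g$. In particular, in every genus, $\alpha^g\equiv0\pmod2$ in $\mathbb V_g$, and $\beta^{\lceil g/2\rceil}\equiv0\pmod 4$ in $\mathbb V_g/(\gamma)$.
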